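\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Weak symplectic fillings of unit cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the unit cotangent bundle of a torus of dimension at least
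three has only one symplectically aspherical weak filling up to
diffeomorphism, and we obtain similar results for torus bundles. For
fibred hyperbolic $3$-manifolds we construct infinitely many such fillings.
\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a closed, connected manifold of dimension~$n$. The Liouville
form $\lambda$ of $T^*L$ restricts to a contact form $\alpha$ on
$M=ST^*L$. Following Massot--Niederkr\"uger--Wendl~\cite{mnw13}, we call a
compact, connected symplectic manifold $(W,\omega)$ with oriented boundary
$M$ a \emph{weak filling} if
\begin{equation}
\label{eqn:weak}
\alpha\wedge(\omega|_{TM}+s\,\rmd\alpha)^{n-1}>0\;\;\;
\text{for all $s\geq 0$}.
\end{equation}
Every strong filling, such as the disc bundle $DT^*L$, is a weak one, but
in a weak filling $\omega$ need not be exact along the boundary. In order
to exclude blow-ups, we consider fillings that are \emph{symplectically
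aspherical}, meaning that $\omega$ vanishes on~$\pi_2(W)$.

One would like to know for which $L$ such a filling has to be $DT^*L$.
For strong fillings there is a good deal of information.
Wendl~\cite{wend10} proved uniqueness for $L=T^2$, and
Sivek--Van Horn-Morris~\cite{siva17} determined the Stein fillings for
surfaces of higher genus up to $s$-cobordism. In higher dimensions,
uniqueness up to diffeomorphism is known for tori by work of
Geiges--Kwon--Zehmisch~\cite{gkz} and
Bowden--Gironella--Moreno~\cite{bgm22}, and for odd-dimensional spheres by
work of Bimmermann--Stratmann--Zehmisch~\cite{bsz}.

Weak fillings can behave quite differently. Giroux~\cite{giro94} observed
that $T^2\times D^2$ with a split symplectic form weakly fills $ST^*T^2$.
Here the disc may be replaced by any compact oriented surface with one
boundary component, so there are infinitely many aspherical weak fillings.
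For $n\geq 3$, a weak filling that is exact along the boundary can be
deformed to a strong one~\cite{mnw13}, but the theorems just quoted say
nothing about the other weak fillings. We show that $T^2$ is an exception
among the tori.

\begin{thm}
\label{thm:torus}
For $n\geq 3$, every symplectically aspherical weak filling of $ST^*T^n$
is diffeomorphic to $DT^*T^n$. The same holds with $T^n$ replaced by
$T^k\times N$, where $k\geq 2$, the manifold $N$ is closed and simply
connected, and $k+\dim N\geq 3$.
\end{thm}

\begin{rem}
When $\omega$ is exact along the boundary, we reduce this statement to
\cite[Theorem~4.4]{gkz}. Our contribution is the non-exact case.
\end{rem}

The method of recovering the topology of a filling from an evaluation map
of degree~$1$ is due to Eliashberg--Floer--McDuff~\cite{mcdu91}. It was
extended to subcritical contact manifolds by
Oancea--Viterbo~\cite{oavi12} and Barth--Geiges--Zehmisch~\cite{bgz}; see
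Zhou~\cite{zhou23} for a Floer-theoretic version. In \cite{gkz} it is
applied to $ST^*L$ by means of a Lagrangian embedding of $L$ into a
subcritical Stein manifold.

We do not use such an embedding. The end of a weak filling is that of a
cotangent bundle with a magnetic term, and the holomorphic curves come from
the planes in which a charged particle circles. For tori, the resulting
splitting of the twisted cotangent bundle is classical,
cf.~\cite{gike99}; for Sol manifolds, the related displaceability of compact
sets was found by Butler--Paternain~\cite{bupa08}.

By a \emph{torus bundle} $L\rightarrow Q$ we mean a $T^2$-bundle with
structure group $T^2\rtimes\SL_2(\Z)$ over a closed, connected manifold $Q$
of positive dimension, such that the associated plane bundle
$E\rightarrow Q$ with fibre $H_1(T^2;\R)$ is trivial. Products, principal
$T^2$-bundles and all orientable $T^2$-bundles over $S^1$ are examples.
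Write $F\subset ST^*L$ for a lift of a fibre. Its homology class is well
defined up to spherical classes.

\begin{thm}
\label{thm:main}
Let $L$ be a torus bundle and $(W,\omega)$ a symplectically aspherical weak
filling of $M=ST^*L$. Assume that $[F]\in H_2(W;\R)$ does not lie in the
span of the spherical classes; for instance, $\int_F\omega\neq 0$.

(a) There is a section $L\rightarrow M$ whose composition with the
inclusion $M\rightarrow W$ induces isomorphisms on homology for all local
coefficient systems on~$W$.

(b) If $\pi_1(L)$ is solvable, or if $M\rightarrow W$ is $\pi_1$-injective,
this composition is a homotopy equivalence. If in addition the Whitehead
group $\Wh(\pi_1(L))$ vanishes, $W$ is diffeomorphic to $DT^*L$.
\end{thm}

This also has consequences for strong fillings. The following corollary
covers Sol manifolds, which admit no circle action at all.

\begin{cor}
\label{cor:Stein}
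Let $L$ be an orientable $T^2$-bundle over~$S^1$. Then every Stein filling
of $ST^*L$ is diffeomorphic to $DT^*L$.
\end{cor}

If the fibre has higher genus, uniqueness can fail in spite of the fibre
having non-zero area.

\begin{thm}
\label{thm:pA}
Let $L$ be the mapping torus of an orientation-preserving pseudo-Anosov map
of a closed, oriented surface~$\Sigma$. For every $k\geq 1$ there is a
symplectically aspherical weak filling $W_k$ of $ST^*L$ with
$b_1(W_k)\geq k$. It is a bundle over $L$ whose fibre is the connected sum
of $k$ copies of $S^1\times\Sigma$ with an open ball removed.
\end{thm}

By Thurston's hyperbolisation theorem, these $L$ are the closed, orientable
hyperbolic $3$-manifolds that fibre over the circle. We know of no earlier
example of an $L$ of dimension at least three for which $ST^*L$ has
aspherical weak fillings of different homotopy types. Our fillings are not
exact along the boundary, and we do not decide whether there are aspherical
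strong fillings other than $DT^*L$ in this case.

Theorems \ref{thm:torus} and~\ref{thm:main} and the corollary are proved in
Section~\ref{section:unique}, and Theorem~\ref{thm:pA} in
Section~\ref{section:pA}. The new steps are the passage from a weak filling
to a manifold that splits at infinity (Section~\ref{section:twisted}), and
the fibrewise attachment of a handle along two parallel Lagrangian
sections (Section~\ref{subsection:handles}).

Throughout, $n\geq 3$. The letter $\pi$ stands for the projection of $T^*L$
or $M$ to~$L$.

\section{Twisted cotangent bundles}
\label{section:twisted}
\subsection{The end of a weak filling}
We identify $(0,\infty)\times M$ with the complement of the zero section in
$T^*L$, so that $\lambda=t\alpha$. The next lemma is a special case of the
collar constructions in \cite[Section~2]{mnw13}.

\begin{lem}
\label{lem:end}
Let $(W,\omega)$ be a symplectically aspherical weak filling of~$M$. Then
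$[\omega|_{TM}]=\pi^*b$ for some $b\in H^2(L;\R)$. For any closed $2$-form
$B$ representing~$b$, the form $\omega$ extends to a symplectically
aspherical form $\omega_Z$ on
\[ Z:=W\cup_M\bigl([0,\infty)\times M\bigr)\]
that equals $\rmd\lambda+\pi^*B$ for $t\geq t_0$, where $t_0$ is
sufficiently large.
\end{lem}

\begin{proof}
The fibre of $M\rightarrow L$ is a simply connected sphere. So a class in
$H^2(M;\R)$ is a pull-back if it vanishes on the $2$-spheres in a fibre,
and this is the case for $\omega_M:=\omega|_{TM}$.

By the neighbourhood theorem for hypersurfaces, $\omega$ equals
$\omega_M+\rmd(t\alpha)$ on a collar $(-\varepsilon,0]\times M$ of the
boundary. Write $\pi^*B=\omega_M+\rmd\gamma$ and set
$\omega_Z=\omega_M+\rmd(t\alpha+\chi(t)\gamma)$ for $t\geq 0$, where $\chi$
vanishes on $[0,t_1]$ and then increases to~$1$. We have
\[ \omega_Z^n=n\,\rmd t\wedge(\alpha+\chi'\gamma)\wedge
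(t\,\rmd\alpha+\omega_M+\chi\,\rmd\gamma)^{n-1}.\]
For $t\leq t_1$ this is positive by~(\ref{eqn:weak}). If $t_1$ is large and
$\chi'$ small, it is positive for $t\geq t_1$ as well. Asphericity is
inherited from $W$, which is a deformation retract of~$Z$.
\end{proof}

\subsection{A splitting for torus bundles}
Now let $L\rightarrow Q$ be a torus bundle, and let $b\in H^2(L;\R)$ be a
class whose value $\kappa$ on the fibre is non-zero. We use coordinates
$\theta=(\theta_1,\theta_2)$ on $T^2=\R^2/\Z^2$.

\begin{lem}
\label{lem:flat}
There is an atlas of local trivialisations of $L$ with locally constant
transition maps $\theta\mapsto A\theta+c$, $A\in\SL_2(\Z)$, such that $b$ is
represented by
\[ B=\kappa\,\rmd\theta_1\wedge\rmd\theta_2+\beta,\]
where $\beta$ is the pull-back of a closed $2$-form on~$Q$.
\end{lem}

\begin{proof}
Consider the forms on $L$ that are invariant under constant translations of
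$T^2$ in each affine trivialisation. Over a trivialising open set they
compute the de Rham cohomology, by averaging. By the Mayer--Vietoris
argument they also do so globally. Let $B$ be an invariant representative
of~$b$. Over a contractible open set in~$Q$, the equation $\rmd B=0$ gives
\[ B=\kappa\,\rmd\theta_1\wedge\rmd\theta_2+\rmd f_1\wedge\rmd\theta_1
+\rmd f_2\wedge\rmd\theta_2+\beta',\]
with functions $f_i$ and a closed form $\beta'$ on the base. Taking
$(\theta_1+f_2/\kappa,\theta_2-f_1/\kappa)$ as new fibre coordinates removes
the mixed terms. In such coordinates $\{\rmd\theta=0\}$ is the
$B$-orthogonal complement of the fibres. The transition maps preserve this
distribution, so they are locally constant. Hence
$\rmd\theta_1\wedge\rmd\theta_2$ is globally defined, and then so
is~$\beta$.
\end{proof}

Let $X$ be the fibre product of $T^*Q$ and $L$ over~$Q$. This is a flat
$T^2$-bundle over $T^*Q$, and also a vector bundle of positive rank
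over~$L$. With $\lambda_Q$ the Liouville form of $T^*Q$, the form
$\omega_X:=\rmd\lambda_Q+B$ on $X$ is symplectic. Write $\omega_0$ for the
standard area form of~$\C$.

\begin{prop}
\label{prop:split}
There is a symplectomorphism
\[ \Phi\co(T^*L,\rmd\lambda+\pi^*B)\longrightarrow
(X\times\C,\omega_X+\omega_0)\]
such that, for each $z\in\C$, the restriction of $\pi\circ\Phi^{-1}$ to the
zero section $L\times\{z\}$ is homotopic to the identity of~$L$.
\end{prop}

\begin{proof}
The atlas of Lemma~\ref{lem:flat} yields coordinates $(\xi,\theta,p)$ on
$T^*L$, with $\xi\in T^*Q$ and $p\in\R^2$, in which
$\lambda=\lambda_Q+p_1\,\rmd\theta_1+p_2\,\rmd\theta_2$. Set
\[ w=(p_2,-p_1)/\kappa\;\;\;\text{and}\;\;\;\varphi=\theta+w.\]
Under a transition map, $p$ is multiplied by the inverse transpose of~$A$.
Since $\det A=1$, this means that $w$ is multiplied by~$A$. Thus $w$ is an
element of~$E$, and $(\xi,\varphi)$ a point of~$X$. One computes
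\[ \rmd\lambda+\pi^*B=\rmd\lambda_Q+\beta
+\kappa\,\rmd\varphi_1\wedge\rmd\varphi_2
-\kappa\,\rmd w_1\wedge\rmd w_2=\omega_X+\rmd\lambda_E,\]
where $\lambda_E:=-\frac{\kappa}{2}(w_1\,\rmd w_2-w_2\,\rmd w_1)$ is a
global $1$-form on~$E$.

Choose a symplectic trivialisation $E\cong Q\times\C$. In terms of the
fibre coordinate $z=x+\rmi y$ we have
$\lambda_E=\frac12(x\,\rmd y-y\,\rmd x)+\eta_z$, where $\eta_z$ is a
$1$-form on $Q$ depending on~$z$. Define
\[ \Phi(\xi,\theta,p)=(\xi+\eta_z,\varphi,z).\]
This is a diffeomorphism, and it pulls back $\lambda_Q$ to
$\lambda_Q+\eta_z$. So it is symplectic. The map in the last assertion is
the fibrewise translation $\varphi\mapsto\varphi-w$ by a section $w$
of~$E$, which is homotopic to the identity.
\end{proof}

\section{Holomorphic spheres}
\label{section:spheres}
In this section $(W,\omega)$ is a symplectically aspherical weak filling of
$ST^*L$, where $L$ is a torus bundle and $\int_F\omega\neq 0$. Let $Z$ be as
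in Lemma~\ref{lem:end}, with $B$ as in Lemma~\ref{lem:flat}. Set
$W'=W\cup([0,t_0]\times M)$. By Proposition~\ref{prop:split}, we may identify
$Z\setminus\Int(W')$ with the complement of a relatively compact open set
$U\subset X\times\C$.

\subsection{The almost complex structure}
Choose a metric on $Q$, and write $\psi$ for the function $|\xi|$ on $T^*Q$
and on~$X$. It is proper.

\begin{lem}
\label{lem:JX}
There is an almost complex structure $J_X$ on $X$ tamed by $\omega_X$ such
that $\psi$ is plurisubharmonic outside a compact set, and all
$J_X$-holomorphic spheres are constant.
\end{lem}

\begin{proof}
Let $J_1$ be a $\rmd\lambda_Q$-compatible almost complex structure on $T^*Q$
that on $\{\psi\geq 1\}$ is invariant under fibre scaling and satisfies
$\rmd\psi\circ J_1=-\lambda_Q$. Write $\bar{v}\in TQ$ for the projection of
a tangent vector $v$ to~$T^*Q$. By compactness and scaling there is a
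$\delta>0$ with $\rmd\lambda_Q(v,J_1v)\geq\delta|\bar{v}|^2$ for all~$v$.

The push-forward $J_m$ of $J_1$ under $\xi\mapsto m\xi$ satisfies this
inequality with $m\delta$ in place of~$\delta$. Applying it to $v$ and
$J_mv$, we find
\[ |\beta(v,J_mv)|\leq\frac{\|\beta\|}{m\delta}\,\rmd\lambda_Q(v,J_mv).\]
So $\rmd\lambda_Q+\beta$ tames $J_m$ for $m$ large. On $\{\psi\geq m\}$ we
have $-\rmd(\rmd\psi\circ J_m)=\rmd\lambda_Q$.

Let $J_X$ be the lift of $J_m$ on the horizontal distribution
$\{\rmd\varphi=0\}$, and any compatible complex structure on the torus
fibres. Then $\omega_X$ tames~$J_X$, and the projection $X\rightarrow T^*Q$
is holomorphic. The projection of a holomorphic sphere is constant, because
$\rmd\lambda_Q$ is exact. So the sphere lies in a torus, and hence is
constant.
\end{proof}

Fix $\rho$ and $r$ so large that $\psi$ is plurisubharmonic on
$\{\psi>\rho\}$ and
\[ \overline{U}\subset\{\psi<\rho\}\times\{|z|<r\}.\]
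Choose an area form on $\CP^1=\C\cup\{\infty\}$ that agrees with $\omega_0$
on $\{|z|\leq r\}$. Adding $X\times\{\infty\}$ to $Z$, we obtain a
symplectic manifold~$\hat{Z}$. On $Z$ the symplectic form has been changed
by an exact form, so it is still aspherical. For $r<|z|\leq\infty$ we have
the hypersurfaces $H_z:=X\times\{z\}\subset\hat{Z}$.

Let $J$ be a tame almost complex structure on $\hat{Z}$ that equals
$J_X\oplus\rmi$ outside $\Int(W')$ and is generic on $\Int(W')$. We call
the spheres $\{x\}\times\CP^1$ contained in $\hat{Z}\setminus\Int(W')$
\emph{standard}. Let $A$ be the homology class of such a sphere with
$\psi(x)>\rho$.

\begin{lem}
\label{lem:spheres}
Let $u$ be a non-constant $J$-holomorphic sphere in~$\hat{Z}$.
\begin{itemize}
\item[(i)] Its intersection number with $H_{\infty}$ is positive.
\item[(ii)] If $u$ misses $\Int(W')$, or if it meets
$\{\psi>\rho\}\times\CP^1$, then its image is a standard sphere.
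\item[(iii)] If $[u]=A$, then $u$ meets each $H_z$ exactly once, and
transversely.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:JX}, $u$ is not contained in any~$H_z$. Near $H_z$ the
$\CP^1$-component of $u$ is holomorphic, so every intersection counts
positively. This gives (iii), and it gives (i) because $Z$ is
symplectically aspherical.

If $u$ meets $\{\psi>\rho\}\times\CP^1$, the maximum principle shows that it
lies in a level set of~$\psi$, so it misses $\Int(W')$. In that case $u$ has
an $X$-component, which is constant by Lemma~\ref{lem:JX}.
\end{proof}

\subsection{The evaluation map}
Fix distinct points $z_0,z_1\in\C$ of modulus greater than~$r$. Let $\MM$ be
the space of $J$-holomorphic maps $u\co\CP^1\rightarrow\hat{Z}$ in the class
$A$ with $u(z)\in H_z$ for $z\in\{z_0,z_1,\infty\}$. By
Lemma~\ref{lem:spheres}~(iii), each unparametrised sphere in the class $A$
has exactly one such parametrisation, and $u(\C)\subset Z$ for $u\in\MM$.

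\begin{prop}
\label{prop:ev}
The space $\MM$ is an oriented manifold of dimension $2n-2$, and
\[ \ev\co\MM\times\C\longrightarrow Z,\;\;\;(u,z)\longmapsto u(z),\]
is a proper map of degree~$\pm 1$.
\end{prop}

\begin{proof}
Spheres in the class $A$ are simple, since $A\bullet H_{\infty}=1$. Those
meeting $\Int(W')$ are regular for generic~$J$, see
\cite[Theorem~3.1.6 and Remark~3.2.3]{mcsa12}. The others are standard.
For these the linearised operator is the sum of the Dolbeault operators of
$T\CP^1$ and of a trivial bundle, so it is onto. As $c_1(A)=2$, we get an
oriented manifold of dimension $2n+4-6$.

By Lemma~\ref{lem:spheres}~(ii), the spheres through a compact subset of
$\hat{Z}$ stay in a larger compact subset, so Gromov compactness applies. By
part (i) of that lemma, a limit has only one non-constant component. It
follows that $\MM\times\CP^1\rightarrow\hat{Z}$ is proper. The preimage of
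$Z$ is $\MM\times\C$, so $\ev$ is proper, too. Over the non-empty open set
$\{\psi>\rho\}\times\C$ it is a diffeomorphism. Since $Z$ is connected, the
degree is~$\pm 1$.
\end{proof}

\subsection{Homology with local coefficients}
\begin{prop}
\label{prop:acyclic}
The inclusion $H_{z_0}\rightarrow Z$ induces isomorphisms on homology for
every local coefficient system on~$Z$.
\end{prop}

\begin{proof}
Let $V\subset\{|z|>r\}$ be an open disc about~$z_0$. Set $O=X\times V$ and
$O'=\ev^{-1}(O)$. By Lemma~\ref{lem:spheres}~(iii), sending $(u,z)\in O'$ to
$u$ and the $\C$-component of $u(z)$ defines a diffeomorphism
$O'\rightarrow\MM\times V$. It is the identity on $\MM\times\{z_0\}$. Thus
the inclusion $\iota'\co O'\rightarrow\MM\times\C$ is a homotopy
equivalence. We have to show that $\iota\co O\rightarrow Z$ is a homology
isomorphism. All coefficient systems are pulled back from~$Z$.

A proper map $f$ between oriented manifolds of equal dimension has an
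umkehr map $f^!$ on homology. It is Poincar\'e dual to the pull-back on
cohomology with compact supports. If the target is connected, $f_*f^!$ is
multiplication by the degree. Both $\ev$ and its restriction
$e\co O'\rightarrow O$ are proper of degree~$\pm 1$. Pull-back commutes with
extension by zero, so we have the two identities
\[ \iota_*e_*=\ev_*\iota'_*\;\;\;\text{and}\;\;\;
\ev^!\iota_*=\iota'_*e^!.\]
The right-hand side of the first is surjective, and that of the second is
injective. Hence $\iota_*$ is bijective.
\end{proof}

\section{Proof of the uniqueness results}
\label{section:unique}
\subsection{The homotopy type}
\begin{proof}[Proof of Theorem~\ref{thm:main}~(a)]
By assumption there is a closed $2$-form $\omega'$ on $W$ that vanishes on
all spheres and has non-zero integral over~$F$. Condition (\ref{eqn:weak})
is open in~$\omega$: after division by $(1+s)^{n-1}$ it becomes a strict
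inequality on the compact space $[0,\infty]\times M$. So we may add a small
multiple of $\omega'$ to $\omega$ and assume that $\int_F\omega\neq 0$.

The zero section $L\times\{z_0\}$ is a deformation retract of~$H_{z_0}$, and
it lies in the end $(t_0,\infty)\times M$ of~$Z$. By the last assertion of
Proposition~\ref{prop:split} and homotopy lifting, its inclusion is
homotopic to a section of $M\rightarrow L$. Now apply
Proposition~\ref{prop:acyclic}.
\end{proof}

Write $j\co L\rightarrow W$ for the map just obtained, and
$\Gamma=\pi_1(W)$. With coefficients in $\Z\Gamma$, part (a) says that the
covering of $L$ induced from the universal covering of $W$ is connected and
has vanishing first homology. In other words, $j$ is surjective on $\pi_1$,
and its kernel is a perfect group.

A perfect subgroup of a solvable group is trivial. Also, $\pi$ induces an
isomorphism $\pi_1(M)\cong\pi_1(L)$. So under either assumption of
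Theorem~\ref{thm:main}~(b), $j$ is an isomorphism on~$\pi_1$. By
Whitehead's theorem it is then a homotopy equivalence.

\subsection{The diffeomorphism type}
\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
We use a cobordism argument as in \cite{bgz} and~\cite{gkz}. Push the
section $j(L)$ into the interior of a collar of~$M$, and let $W_0$ be a
closed tubular neighbourhood. The normal bundle is $T^*L$, so
$W_0\cong DT^*L$. Set $Y=W\setminus\Int(W_0)$.

The core of $W_0$ has codimension $n\geq 3$, so the inclusions
$Y\rightarrow W$ and $\partial W_0\rightarrow W_0$ are isomorphisms
on~$\pi_1$. It follows that the same is true for the inclusions of
$\partial W_0$ and $M$ into~$Y$. By excision,
\[ H_*(Y,\partial W_0;\Z\Gamma)=H_*(W,W_0;\Z\Gamma)=0.\]
Thus $\partial W_0\rightarrow Y$ is a homotopy equivalence. Poincar\'e
duality gives $H_*(Y,M;\Z\Gamma)=0$, and so $Y$ is an $h$-cobordism, of
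dimension $2n\geq 6$. If $\Wh(\Gamma)=0$, it is a product by the
$s$-cobordism theorem, and $W\cong W_0$.
\end{proof}

Recall that the Whitehead group of a poly-$\Z$ group
vanishes~\cite{fahs81}.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $L=T^k\times N$, where $N$ may be a point, and let $b$ be as in
Lemma~\ref{lem:end}. We have $H^2(L;\R)=H^2(T^k;\R)\oplus H^2(N;\R)$. The
group $H_2(N)$ is generated by spheres, and these lift to~$M$. So the second
component of $b$ vanishes.

If $b\neq 0$, it is non-zero on some coordinate $2$-torus. We regard $L$ as
a trivial bundle with this fibre and apply Theorem~\ref{thm:main}.

If $b=0$, Lemma~\ref{lem:end} with $B=0$ turns $W$ into a symplectically
aspherical strong filling. By \cite[Theorem~4.4]{gkz}, such a filling of
$M=ST^*(T^2\times N')$, with $\dim N'\geq 1$, is diffeomorphic to the disc
bundle, provided $\pi_1(M)$ acts trivially on all homotopy groups of $M$ and
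has vanishing Whitehead group. In our case $M$ is the product of $T^k$ and
an $S^{n-1}$-bundle over~$N$. The latter is simply connected, so both
conditions hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Stein}]
A Stein filling $W$ has no handles of index greater than~$3$, so
$\pi_1(W)\cong\pi_1(M)\cong\pi_1(L)$. Since $L$ is aspherical, $\pi$ extends
to a map $W\rightarrow L$. This map sends spherical classes to zero, and it
sends $[F]$ to the class of the fibre, which is non-zero in $H_2(L;\R)$. As
$\pi_1(L)$ is poly-$\Z$, Theorem~\ref{thm:main} applies.
\end{proof}

\section{Pseudo-Anosov mapping tori}
\label{section:pA}
Let $L$ be as in Theorem~\ref{thm:pA}, with fibration
$\tau\co L\rightarrow\R/T\Z$, where $\rme^T$ is the dilatation of the
monodromy.

\subsection{A metric}
We need the following property of the fibres, which hyperbolisation does
not directly supply.

\begin{prop}
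\label{prop:metric}
There is a metric of negative sectional curvature on $L$ in which all
fibres of $\tau$ have negative Gaussian curvature.
\end{prop}

Let $h$ be a smooth family of metrics on the fibres, with Gaussian
curvature~$K$, and let $\partial$ be a vector field with
$\rmd\tau(\partial)=1$. Define $S$ by
$\mathcal{L}_{\partial}h=2h(S\,\cdot\,,\,\cdot\,)$, and set
\[ R=\mathcal{L}_{\partial}S+S^2,\;\;\;
C=(\nabla_{e_1}S)e_2-(\nabla_{e_2}S)e_1.\]
Here $(e_1,e_2)$ is an oriented orthonormal frame of a fibre. Covariant
derivatives, Hessians and Laplacians are taken along the fibres.

\begin{lem}
\label{lem:criterion}
Suppose that $K<0$, and that there is a function $f$ on $L$ with
\begin{equation}
\label{eqn:criterion}
R+\Hess f>\frac{|C|^2}{|K|}\,\id.
\end{equation}
For small $\varepsilon>0$, the metric that restricts to $h$ on the fibres,
and for which $\partial$ is orthogonal to the fibres and of length
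$\ell=\varepsilon^{-1}+\varepsilon f$, has negative sectional curvature.
\end{lem}

\begin{proof}
The unit normal is $e_3=\partial/\ell$, and the shape operator is $S/\ell$.
By the Gauss equation, the fibres have sectional curvature
$K+O(\varepsilon^2)$. By the Codazzi equation, the mixed components of the
curvature tensor are $\pm\varepsilon C+O(\varepsilon^3)$. By the Riccati
equation, the Jacobi operator of $e_3$ is
\[ -\frac{1}{\ell}\,\mathcal{L}_{\partial}\Bigl(\frac{S}{\ell}\Bigr)
-\frac{S^2}{\ell^2}-\frac{\Hess\ell}{\ell}
=-\varepsilon^2(R+\Hess f)+O(\varepsilon^4).\]
In the basis $e_1\wedge e_2$, $\varepsilon^{-1}e_3\wedge e_1$,
$\varepsilon^{-1}e_3\wedge e_2$, the quadratic form of the curvature
operator therefore converges uniformly, as $\varepsilon\rightarrow 0$, to
\[ \begin{pmatrix}K&\pm C^{\mathrm t}\\ \pm C&-(R+\Hess f)\end{pmatrix}.\]
This matrix is negative definite by~(\ref{eqn:criterion}).
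\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
We start from the singular flat metrics
$\rme^{2\tau}\rmd x^2+\rme^{-2\tau}\rmd y^2$ defined by the invariant
measured foliations, with $\partial$ the generator of the suspension flow.
Away from the singular orbits we have $K=0$, $C=0$ and $R=\id$.

Near an orbit with $m\geq 3$ prongs, let $(r,\phi)$, $\phi\in\R/m\pi\Z$, be
polar coordinates associated with $(\rme^{\tau}x,\rme^{-\tau}y)$. Then
\[ h=\rmd r^2+r^2\rmd\phi^2,\;\;\;
\partial=\partial_{\tau}+r\cos 2\phi\,\partial_r-\sin 2\phi\,\partial_{\phi},\]
and the return map is a rotation by a multiple of~$\pi$. All modifications
below are invariant under such rotations.

\emph{Step 1: Smoothing the cone points.}
Let $w(s)=\exp(-1/(1-s^2))$ for $|s|<1$, and $w(s)=0$ otherwise. Solve
\[ j''=\mu wj,\;\;\; j(0)=0,\;\;\; j'(0)=2/m,\]
with the constant $\mu>0$ chosen such that $j'(1)=1$. The function $j$ is
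odd, and $j(s)=s-a$ for $s\geq 1$, where $0<a<1$. So
$\rmd s^2+j(s)^2\rmd\phi^2$ is a smooth metric on the plane, of curvature
$K=-\mu w$. For $s\geq 1$ it is the cone metric with $r=s-a$. Set
\[ \partial=\partial_{\tau}+\chi(s)\bigl((s-a)\cos 2\phi\,\partial_s
-\sin 2\phi\,\partial_{\phi}\bigr),\]
where $\chi$ vanishes near $[0,a]$ and equals $1$ near $[1,\infty)$.

Near $s=1$, the vector $C$ is a smooth function of $(s,\phi,j,j',j'')$ that
vanishes when $(j,j',j'')=(s-a,1,0)$. Since $w$ decreases on $[0,1]$, the
deviation of $(j,j',j'')$ from these values is $O(w(s))$. So $|C|=O(|K|)$
near $s=1$. By compactness there is a constant $c_0$ with
\[ |C|^2\leq c_0|K|\;\;\;\text{and}\;\;\;|R|\leq c_0\]
everywhere. These inequalities persist if the metric is multiplied
by~$\rho^2$. For small $\rho$ we insert the rescaled models around the
singular orbits, taking $c_0$ to be the largest of the finitely many
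constants. The result is a smooth $\Sigma$-bundle homeomorphic, and hence
diffeomorphic, to~$L$. From now on $s$ and $j$ refer to the rescaled metric,
so that $K<0$ precisely for $s<\rho$.

\emph{Step 2: The function $f$.}
Set $c_1=7c_0+1$. Near each singular orbit let $f$ be a function of $s$
with $f'(s)=c_1s$ for $s\leq\rho$, with $f'\geq 0$ and $f''\geq-1/2$
throughout, and with $f=0$ for $s\geq(3c_1+2)\rho$. If $\rho$ is small, these
functions have disjoint supports, and we extend them by zero. The
eigenvalues of $\Hess f$ are $f''$ and $f'j'/j$, and $sj'\geq j$ by
convexity. Hence
\[ R+\Hess f\geq(6c_0+1)\id\;\;\text{for $s\leq\rho$},\;\;\;\;
R+\Hess f\geq\tfrac12\id\;\;\text{elsewhere}.\]

\emph{Step 3: Strictly negative curvature.}
Choose a function on $L$ that equals $1$ outside $\{s<\rho/2\}$ and has mean
value zero on each fibre. Write it as $\Delta v$, where $v$ has mean value
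zero on each fibre; then $v$ is smooth on~$L$. Replace $h$ by
$\rme^{2\delta v}h$. The new curvature is
$K_{\delta}=\rme^{-2\delta v}(K-\delta\Delta v)$, and for small $\delta>0$ we
have $-K_{\delta}\geq(|K|+\delta)/2$. The quantities $R$, $\Hess f$ and $C$
change by $O(\delta)$, so that
$|C_{\delta}|^2\leq 3|C|^2+O(\delta^2)$. Thus
$|C_{\delta}|^2/|K_{\delta}|$ is at most $6c_0+O(\delta)$ for $s\leq\rho$,
and it is $O(\delta)$ elsewhere. For small $\delta$,
Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{A neck}
Fix a metric as in Proposition~\ref{prop:metric}, and identify $M$ with the
unit tangent bundle. Over $u\in M$ we have the oriented plane
$u^{\perp}\subset TL$. Let $\Omega$ be the curvature form of this plane
bundle with its induced connection. It is a closed $2$-form on~$M$.

Take a local oriented orthonormal frame $(e_1,e_2,u)$ with dual coframe
$(\theta^1,\theta^2,\alpha)$, and write $\nabla u=\eta^1e_1+\eta^2e_2$. On
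$\ker\alpha$ we have
\[ \rmd\alpha=\eta^1\wedge\theta^1+\eta^2\wedge\theta^2,\;\;\;
\Omega=\eta^1\wedge\eta^2+\sec(u^{\perp})\,\theta^1\wedge\theta^2.\]
The pull-back of $\Omega$ under the unit normal of a surface is the
Gaussian curvature form of that surface. The antipodal map of $M$ reverses
the signs of $\alpha$ and~$\Omega$.

For $c>0$ consider the closed form
$\omega_c=\rmd(p\alpha)+c\,\Omega$ on $\R\times M$, where $p$ is the
$\R$-coordinate. On $\ker\alpha$ we find $\rmd\alpha\wedge\Omega=0$ and
$\Omega^2=-\sec(u^{\perp})(\rmd\alpha)^2$. Therefore
\begin{equation}
\label{eqn:neck}
\omega_c^3=3\bigl(p^2-c^2\sec(u^{\perp})\bigr)\,
\rmd p\wedge\alpha\wedge(\rmd\alpha)^2,
\end{equation}
and $\omega_c$ is symplectic, even along $p=0$.

\begin{rem}
Curvature forms of this kind were used to build symplectic manifolds by
Reznikov~\cite{rezn93} and Fine--Panov~\cite{fipa09}. The neck plays a role
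similar to that of McDuff's filling with two boundary components of the unit
cotangent bundle of a hyperbolic surface~\cite{mcdu91}.
\end{rem}

\subsection{Attaching handles}
\label{subsection:handles}
Set $\sigma=\rmd\tau$, and let $\nu=\sigma/|\sigma|\co L\rightarrow M$ be
the unit normal of the fibres. The closed form $\zeta:=\nu^*\Omega$
restricts on each fibre to $K$ times the area form. In particular,
$\sigma\wedge\zeta$ vanishes nowhere.

For $i=0,\ldots,2k-1$ let $L_i\subset T^*L$ be the graph of $i\sigma$, and
let $r_i\co T^*L\setminus L_i\rightarrow M$ be the fibrewise radial
projection centred at~$L_i$. We call
\[ \{t\sigma(x)\co x\in L,\ t\in\R\}\cong L\times\R\]
the \emph{axis}.

\begin{lem}
\label{lem:G}
There is a closed $2$-form $G$ on $T^*L\setminus\bigcup_iL_i$ with the
following properties:
\begin{itemize}
\item[(i)] $G=(-1)^ir_i^*\Omega$ near $L_i$;
\item[(ii)] on the axis, $G$ pulls back to $\zeta$ for $2l<t<2l+1$,
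$l=0,\ldots,k-1$, and to $-\zeta$ on the remaining intervals;
\item[(iii)] $G$ has integral zero over the sphere in a fibre of $T^*L$ that
bounds a ball meeting $L_{2l}$ and $L_{2l+1}$, but no other~$L_i$.
\end{itemize}
\end{lem}

\begin{proof}
Set $G_0=\sum_i(-1)^ir_i^*\Omega-\pi^*\zeta$. On the axis, $r_i^*\Omega$
pulls back to $\zeta$ for $t>i$ and to $-\zeta$ for $t<i$. So $G_0$
satisfies (ii). It satisfies (iii) because the two enclosed points
contribute with opposite signs.

On a small disc bundle about $L_i$, the form $G_0-(-1)^ir_i^*\Omega$ is
smooth and closed, and by (ii) it pulls back to zero on the axis. The radial
contraction onto $L_i$ preserves the axis. Hence the Poincar\'e lemma
provides a primitive $\gamma_i$ that also pulls back to zero on the axis.
Take $G=G_0-\sum_i\rmd(\chi_i\gamma_i)$, with cut-off functions $\chi_i$
equal to $1$ near~$L_i$.
\end{proof}

Consider $\rmd\lambda+cG$ on the complement of the $L_i$ in a disc bundle
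large enough to contain them all. Translation by $i\sigma$ preserves
$\rmd\lambda$. So near $L_i$, in polar coordinates, our form is
$\rmd(p\alpha)\pm c\,\Omega$ with $p>0$, which is symplectic for all $c$
by~(\ref{eqn:neck}). For small $c>0$ it is also symplectic on the compact
remainder, and it satisfies (\ref{eqn:weak}) along the outer boundary. Fix
such a~$c$.

For each $l=0,\ldots,k-1$ we glue in a neck
$((-\varepsilon,\varepsilon)\times M,\omega_c)$ by the map
\[ (p,u)\longmapsto\begin{cases}
2l\sigma+pu&\text{for $p>0$},\\
(2l+1)\sigma+pu&\text{for $p<0$}.
\end{cases}\]
This map is symplectic by Lemma~\ref{lem:G}~(i). For $p<0$, note that
$r_{2l+1}$ takes the value~$-u$, and that the antipodal map reverses the
sign of~$\Omega$. The result is a weak filling $\check{W}_k$ of~$M$. It is a
bundle over $L$ whose fibre is the connected sum of $k$ copies of
$S^1\times S^2$ with an open ball removed.

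The spheres in the necks have positive area, so $\check{W}_k$ is not yet
aspherical. Let $D_l\subset\check{W}_k$ be the union of the part
$2l<t<2l+1$ of the axis and the section $\{0\}\times\nu(L)$ of the $l$-th
neck. Inside the neck, $D_l$ is the set of points $(p,\nu(x))$. So it is a
smooth, closed submanifold, and $t$ identifies it with $L\times\R/\Z$. It
meets each fibre of $\check{W}_k\rightarrow L$ in the circle
$S^1\times\{*\}$ of the $l$-th summand.

\begin{lem}
\label{lem:D}
The submanifold $D_l$ is symplectic, and so are the fibres of
\[ q=(\tau,t)\co D_l\longrightarrow T^2.\]
The Euler class of the normal bundle of $D_l$ is the negative of that of
$\ker\rmd q$, where both bundles carry their symplectic orientation.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:G}~(ii), the symplectic form restricts on $D_l$ to
$\omega_D=\rmd t\wedge\sigma+c\,\zeta$. Its square is
$2c\,\rmd t\wedge\sigma\wedge\zeta\neq 0$. On the fibres of $q$ it equals
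$cK\,\theta^1\wedge\theta^2$. Since $K<0$, the symplectic orientation of
$\ker\rmd q=\nu^{\perp}$ is opposite to $\theta^1\wedge\theta^2$.

Along the axis, the normal bundle is the pull-back of~$\nu^{\perp}$. Passing
through the neck acts on it by~$-\id$, which is homotopic to the identity.
So the normal bundle of $D_l$ is isomorphic to~$\nu^{\perp}$, and it remains
to find its orientation. At a point $(0,\nu(x))$ of the neck,
(\ref{eqn:neck}) shows that $\omega_c^3$ is a positive multiple of
\[ -\rmd p\wedge\alpha\wedge\theta^1\wedge\theta^2\wedge\eta^1\wedge\eta^2,\]
whereas $\omega_D^2$ is a positive multiple of
$-\rmd p\wedge\alpha\wedge\theta^1\wedge\theta^2$. Thus the normal bundle is
oriented by $\eta^1\wedge\eta^2$, which corresponds to the orientation
$\theta^1\wedge\theta^2$ of~$\nu^{\perp}$.
\end{proof}

\subsection{The symplectic sum}
We use Gompf's theorem \cite[Theorem~1.4]{gomp95} in the following form.
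Suppose two symplectic manifolds contain symplectomorphic closed
submanifolds of codimension two whose normal Euler classes are opposite.
Then the normal connected sum along these submanifolds carries a symplectic
form that agrees with the given ones outside small tubular neighbourhoods.

\begin{proof}[Proof of Theorem~\ref{thm:pA}]
Write $D=D_l$, and form the fibre product
\[ P=\{(y,y')\in D\times D\co q(y)=q(y')\}\]
with the closed $2$-form
$\omega_P=\frac12(\mathrm{pr}_1^*\omega_D+\mathrm{pr}_2^*\omega_D)$. On the
$\omega_D$-orthogonal complement of $\ker\rmd q$ we have
$\omega_D=g\,\rmd t\wedge\rmd\tau$, where the function $g$ has no zeros and
hence constant sign. The tangent space of $P$ at $(y,y')$ is the
$\omega_P$-orthogonal sum of two copies of $\ker\rmd q$ and a horizontal
plane, on which $\omega_P$ equals
$\frac12(g(y)+g(y'))\,\rmd t\wedge\rmd\tau$. So $\omega_P$ is symplectic.
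The diagonal of $P$ is symplectomorphic to $(D,\omega_D)$, and its normal
bundle is $\ker\rmd q$ with the symplectic orientation.

By Lemma~\ref{lem:D} we can sum $\check{W}_k$ along each $D_l$ with a copy
of $P$ along its diagonal. Call the resulting weak filling~$W_k$.

The first factor defines a fibration $P\rightarrow D\rightarrow L$ with
fibre $S^1\times\Sigma$, and the diagonal meets each fibre in a circle
$S^1\times\{*\}$. Up to diffeomorphism, the sum can be carried out fibrewise
over~$L$. In a fibre it replaces a tubular neighbourhood of
$S^1\times\{*\}\subset S^1\times S^2$ by
$S^1\times(\Sigma\setminus\Int(D^2))$, which turns this summand into
$S^1\times\Sigma$. So $W_k$ is a bundle over $L$ with the fibre stated in
the theorem.

Since $\pi_2(L)=0$, every sphere in $W_k$ is homotopic into a fibre. As
$S^1\times\Sigma$ is aspherical, the second homotopy group of the fibre is
generated, as a module over its fundamental group, by the $k$ spheres that
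split off the summands. These may be taken to be spheres as in
Lemma~\ref{lem:G}~(iii), disjoint from the necks and from the neighbourhoods
where the sum was performed. On them $\rmd\lambda$ vanishes and $G$ has
integral zero. Hence $W_k$ is symplectically aspherical.

Finally, the hypersurface $\{p=0\}$ in the $l$-th neck and the hypersurface
$\{t=0\}$ in the $l$-th copy of $P$ join up to a closed, cooriented
hypersurface in $\Int(W_k)$. It meets each fibre in the surface
$\{*\}\times\Sigma$ of the $l$-th summand. These $k$ hypersurfaces are dual
to the circle factors of the summands, so $b_1(W_k)\geq k$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:G}~(ii), the symplectic form of $W_k$ has integral
$-2\pi c\,\chi(\Sigma)\neq 0$ over the lift $\nu(\Sigma)\subset M$ of a
fibre. This is the analogue of the condition $\int_F\omega\neq 0$, which for
a fibre of genus one forces the filling to be standard by
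Theorem~\ref{thm:main}.
\end{rem}

\end{document}
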